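\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Mnd}{\mathrm{Mnd}}
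\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Set}{\mathrm{Sets}}
\newcommand{\dgOp}{\mathrm{dgOper}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\Tel}{\mathrm{T}}
\newcommand{\Sph}{\mathrm{Sp}_{\mathrm{T}(h)}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qi}{\mathrm{qi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{On the Morita theory of linear and differential graded operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending the derived Morita theory of dg categories, we prove that every equivalence between the homotopy theories of algebras over two coloured dg operads in characteristic zero is induced by Morita weak equivalences of operads. More generally, the Morita homotopy theory of dg operads embeds fully faithfully into compactly generated $\infty$-categories, and we determine its image. We also prove the corresponding theorem for equivalences of ordinary categories of algebras, which is a converse to the Morita theorem of Kapranov and Manin, and show that it fails in every positive characteristic.
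\end{abstract}

\maketitle

\section{Introduction}

A morphism of coloured operads $f\colon\cO\to\cP$ gives rise to an adjunction
\[
f_!:\Alg(\cO)\rightleftarrows\Alg(\cP):f^*,
\]
which may be an equivalence even when $f$ is not. For simplicial operads, Caviglia and Guti\'errez \cite{CG18} determined when this happens, extending a theorem of Dwyer and Kan.

\begin{theo}[Caviglia--Guti\'errez]\label{thm:CG}
A morphism of $\Sigma$-cofibrant simplicial coloured operads induces a Quillen equivalence on simplicial algebras exactly when it is homotopically fully faithful and homotopically essentially surjective up to retracts.
\end{theo}

On this basis they propose to regard the Morita homotopy theory of operads \cite{CG19} as the homotopy theory of algebraic structures. Theorem~\ref{thm:CG} starts from a morphism of operads. The classical theorem of Morita for rings is stronger: it starts from an arbitrary equivalence of module categories and shows that it has an algebraic origin. For dg categories over $\Q$ this takes the following form; see \cite{Kel94}, \cite{Toe07}, \cite{Coh13}. We write $\PrL_\omega$ for the $\infty$-category of compactly generated $\infty$-categories and left adjoints that preserve compact objects.

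\begin{theo}[Keller, To\"en, Cohn]\label{thm:dgcat}
Passing to derived categories embeds the localization of small dg categories over $\Q$ at the Morita equivalences fully faithfully into $\PrL_\omega$. The image consists of the objects that are stable and rational.
\end{theo}

For linear operads, Kapranov and Manin \cite{KM01} constructed what they call a fragment of Morita theory, by showing that an operad and its matrix operads have equivalent categories of algebras (see also \cite{Sta11}). Our aim is to supply the converse, and to extend the whole of Theorem~\ref{thm:dgcat} to operads. The difficulty is that categories of algebras are not additive. A functor between them has no evident reason to respect the underlying vector spaces or the arities of the operations.

By a \emph{dg operad} we mean a symmetric coloured operad in unbounded complexes over $\Q$, with no restriction on its nullary or unary operations and no finiteness condition. We write $\Alg(\cO)$ for the $\infty$-category of dg $\cO$-algebras up to quasi-isomorphism. A morphism of dg operads is a \emph{Morita weak equivalence} if it is a quasi-isomorphism on all complexes of operations and every colour of the target can be built from its image by shifts, cones and retracts. Our main results are Theorem~\ref{thm:morita} and Theorem~\ref{thm:embedding}, which give the following.

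\begin{theo}\label{thm:A}
Let $\cO$ and $\cP$ be dg operads. The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] The $\infty$-categories $\Alg(\cO)$ and $\Alg(\cP)$ are equivalent.
\item[{\rm (ii)}] The projective model categories of $\cO$-algebras and $\cP$-algebras are connected by a zigzag of Quillen equivalences.
\item[{\rm (iii)}] The operads $\cO$ and $\cP$ are connected by a zigzag of Morita weak equivalences.
\end{itemize}
\end{theo}

\begin{theo}\label{thm:B}
The functor $\cO\mapsto\Alg(\cO)$ embeds the localization of dg operads at the Morita weak equivalences fully faithfully into $\PrL_\omega$. A presentable $\infty$-category lies in the image if and only if it admits a jointly conservative set of functors to the derived category of $\Q$ that preserve limits and sifted colimits.
\end{theo}

Thus every functor $\Alg(\cP)\to\Alg(\cO)$ that preserves limits and filtered colimits comes from operads, and so does every higher homotopy between such functors. For example, if both operads have one colour and $\cP(1)\simeq\Q$, each such functor is $B\mapsto V\otimes B$ for a perfect complex $V$ and a homotopy morphism from $\cO$ to the matrix operad $\End_V\otimes\cP$. The $\infty$-categories of commutative dg algebras and of dg Lie algebras over $\Q$ have contractible spaces of self-equivalences (Corollary~\ref{cor:aut}).

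For ordinary categories of algebras we prove the following in Theorem~\ref{thm:linear} and Proposition~\ref{prop:counter}.

\begin{theo}\label{thm:C}
Every equivalence between the categories of algebras over two $\Q$-linear coloured operads $\cO$ and $\cP$ is induced by Morita equivalences $\cO\to\cR\leftarrow\cP$. On the other hand, for every prime $p$ there are two $\F_p$-linear operads with isomorphic categories of algebras that are not connected by Morita equivalences.
\end{theo}

This also answers, for all varieties of linear algebras over a field of characteristic zero whose unary operations are the scalars, Plotkin's problem of describing the automorphisms of the category of free algebras (Corollary~\ref{cor:plotkin}). That problem has been treated one variety at a time; see, for instance, \cite{MPP04}, \cite{PZ06}, \cite{Tsu12}.

The key step towards Theorems~\ref{thm:A} and~\ref{thm:B} is Theorem~\ref{thm:key}. It says that every left adjoint from a rational stable $\infty$-category to $\Alg(\cO)$ factors uniquely through the free algebra functor on modules over the unary operations. We prove it at every chromatic height, and so obtain a Morita theorem for operads in $\Tel(h)$-local spectra as well (Corollary~\ref{cor:chromatic}).

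The closest earlier results are the following. Shi \cite[\S 3.3]{Shi24} established such a universal property for $\Tel(h)$-local spectral Lie algebras, and its fully faithful half for reduced $\Tel(h)$-local operads. Blans and Blom \cite[Theorem 5.7]{BB26} recover an operad without constants and with trivial unary part from the Goodwillie derivatives of the identity on its algebras. This determines such an operad, up to suspension, from its algebras. However, derivatives do not see constants, and they do not show that a given functor is induced by a morphism of operads. Theorem~\ref{thm:key} is also related to Fresse's theorem that connected graded or complete cogroups in operad algebras are free \cite{Fre98}, and to Carlson's theorem that plethories over a field of characteristic zero are linear \cite{Car17}. Our passage from operads to monads is the linear counterpart of \cite{GHK22}.

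\bigskip
\noindent {\bf Organization of the paper.}
Section~\ref{sect:linear} deals with linear operads and is independent of the rest. In Section~\ref{sect:analytic} we study functors between stable $\infty$-categories and prove the universal property of the free algebra functor. Section~\ref{sect:monads} translates dg operads into monads. Section~\ref{sect:main} combines these results to prove the main theorems and derives some consequences.

\section{Morita equivalences of linear operads}\label{sect:linear}

\subsection{Linear operads and their algebras}
A \emph{linear operad} is a symmetric coloured operad $\cO$ in $\Q$-vector spaces. We write $\alg(\cO)$ for its ordinary category of algebras, $j^*\cO$ for its linear category of unary operations, and $\Mod(j^*\cO)$ for the category of linear functors from $j^*\cO$ to vector spaces.

\begin{defi}\label{def:linear}
A morphism $f\colon\cO\to\cP$ of linear operads is a \emph{Morita equivalence} if
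\begin{itemize}
\item[{\rm (i)}] the maps $\cO(c_1,\dots,c_n;c)\to\cP(fc_1,\dots,fc_n;fc)$ are bijective for all $n\ge0$;
\item[{\rm (ii)}] every module $\cP(d;-)$ is a retract of a finite sum of modules $\cP(fc;-)$.
\end{itemize}
\end{defi}

For such an $f$ the functor $f^*$ is an equivalence. Indeed, the functor $B\mapsto(B(fc))_c$ on $\alg(\cP)$ has a left adjoint, preserves reflexive coequalizers, and is conservative by (ii). Hence it is monadic, and by (i) its monad is the free $\cO$-algebra monad.

\begin{lemma}\label{lem:multilinear}
The multilinear natural transformations $B(c_1)\times\dots\times B(c_n)\to B(c)$ on $\alg(\cO)$ are exactly the elements of $\cO(c_1,\dots,c_n;c)$.
\end{lemma}
\begin{proof}
By the Yoneda lemma, a natural transformation is an element of colour $c$ in the free algebra on generators $x_i$ of colour $c_i$. The substitution $x_i\mapsto 2x_i$ multiplies its component of degree $a$ in $x_i$ by $2^a$. So it is multilinear if and only if it has degree one in each generator.
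\end{proof}

\subsection{The logarithm of an equivalence}
Fix an equivalence $\Phi\colon\alg(\cP)\to\alg(\cO)$. Put $\cC=\alg(\cP)$, and let $I$ be its initial object.

A \emph{Beck module} is an abelian group object $E\to B$ in a slice $\cC/B$. By the Eckmann--Hilton argument, this is the same as a split square-zero extension $E=B\ltimes M$. A morphism of Beck modules is a commutative square compatible with the zero sections. Let $\cA$ be the category of Beck modules over $I$. Since $I$ consists of the nullary operations, taking kernels gives an equivalence $\cA\simeq\Mod(j^*\cP)$. Through $\Phi$ we also get an equivalence $\cA\simeq\Mod(j^*\cO)$.

We may therefore view the underlying $j^*\cP$-module of $B$ and the underlying $j^*\cO$-module of $\Phi B$ as two functors
\[
U,\,U'\colon\cC\longrightarrow\cA.
\]
Both preserve limits and send regular epimorphisms, that is, surjections, to epimorphisms. For a Beck module $E\to B$, put $U\langle E\rangle=\ker(UE\to UB)$, and similarly for $U'$. Both kernels are naturally isomorphic to the object $I\times_BE$ of $\cA$. Hence there is an isomorphism
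\[
\tau\colon U'\langle E\rangle\longrightarrow U\langle E\rangle,
\]
natural for all morphisms of Beck modules. We will integrate $\tau$, as one integrates an invariant differential to obtain the logarithm of a commutative formal group.

\begin{propo}\label{prop:log}
The functors $U$ and $U'$ are isomorphic.
\end{propo}
\begin{proof}
We identify $\cA$ with $\Mod(j^*\cP)$ in order to speak of elements. If $K$ is a commutative $\Q$-algebra, then $B\otimes K$ is a $\cP$-algebra. In particular we have algebras $B[t]$, $B[s,t]$, and so on, and substitutions of variables act on their images under $U'$. The letters $\delta$ and $\eps$ denote variables of square zero.

For $\gamma\in U'(B[t])$, use the Beck module $B[t,\eps]\to B[t]$ to define $D_t\gamma\in(UB)[t]$ by
\[
\eps\cdot D_t\gamma=\tau\bigl(\gamma(t+\eps)-\gamma(t)\bigr).
\]
The map $D_t$ is a morphism of modules, it is natural in $B$, and it vanishes on $U'B$.

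\emph{Step 1: $\partial_sD_tH=\partial_tD_sH$ for every $H\in U'(B[s,t])$.} Put $B'=B[s,t]$ and
\[
z=H(s+\delta,t+\eps)-H(s+\delta,t)-H(s,t+\eps)+H(s,t)\in U'(B'[\delta,\eps]).
\]
The subalgebra $E=B'\oplus\delta\eps B'$ is the pullback of $B'[\delta,\eps]\to B'[\delta]\times B'[\eps]$ along the diagonal map from $B'$. Since $z$ vanishes for $\delta=0$ and for $\eps=0$, it lies in $U'\langle E\rangle$. The Beck module $E\to B'$ maps to the Beck module $B'[\delta,\eps]\to B'[\delta]$, so naturality of $\tau$ gives
\[
\tau(z)=\eps\,(D_tH)(s+\delta,t)-\eps\,(D_tH)(s,t)=\delta\eps\,\partial_sD_tH.
\]
By symmetry, $\tau(z)=\delta\eps\,\partial_tD_sH$ as well.

\emph{Step 2: if $\gamma(0)=\gamma(1)$, then $\int_0^1D_t\gamma\,dt=0$.} After subtracting a constant, we may assume that $\gamma(0)=\gamma(1)=0$. Let $K$ be the ring of functions on the boundary of the unit square that are rational polynomials on each side. It is a finite limit of four copies of $\Q[t]$ and four copies of $\Q$, and $\Q[s,t]\to K$ is surjective by linear interpolation. As $U'$ preserves limits and surjections, there is an $H\in U'(B[s,t])$ with $H(0,t)=\gamma(t)$ that vanishes on the other three sides. Integrating the identity of Step 1 over the square proves the claim.

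The map $B[t]\to B\times B$ given by evaluation at $0$ and $1$ is surjective. By Step 2, the formula
\[
\log\bigl(\gamma(1)-\gamma(0)\bigr)=\int_0^1D_t\gamma\,dt
\]
therefore defines a natural transformation $\log\colon U'\to U$.

\emph{Step 3: $\log=\tau$ on $U'\langle E\rangle$ for every Beck module $E=B\ltimes M$.} Let $x\in U'\langle E\rangle$, and let $\gamma$ be its image under the algebra map $E\to E[t]$, $b+m\mapsto b+tm$. Then $\gamma(0)=0$ and $\gamma(1)=x$. Both $\gamma(t+\eps)$ and $\gamma(t)$ lie in $U'\langle B\ltimes M[t,\eps]\rangle$, where $\tau$ sends them to $(t+\eps)\tau(x)$ and $t\tau(x)$. Their difference is thus the image of $x$ under $b+m\mapsto b+\eps m$. This last map is also a morphism of Beck modules from $E\to B$ to $E[t,\eps]\to E[t]$. Hence $D_t\gamma=\tau(x)$ and $\log(x)=\tau(x)$.

Exchanging the roles of the two operads gives a transformation $\exp\colon U\to U'$ that restricts to $\tau^{-1}$ on Beck modules. By Lemma~\ref{lem:multilinear}, the endomorphism $\log\circ\exp$ of $U$ is given in each colour $d$ by an element of $\cP(d;d)$. This element acts as the identity on the kernel of every Beck module, hence on every $j^*\cP$-module, so it is the identity. By symmetry, $\exp\circ\log$ is the identity too.
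\end{proof}

\subsection{A characterization of the equivalences between categories of algebras}

\begin{theo}\label{thm:linear}
Let $\cO$ and $\cP$ be linear operads and let $\Phi\colon\alg(\cP)\to\alg(\cO)$ be an equivalence. Then there are Morita equivalences $f\colon\cO\to\cR$ and $g\colon\cP\to\cR$ such that $\Phi\cong f^*(g^*)^{-1}$.
\end{theo}
\begin{proof}
Define functors from $\alg(\cP)$ to vector spaces by $H_c(B)=(\Phi B)(c)$ for each colour $c$ of $\cO$, and $H_d(B)=B(d)$ for each colour $d$ of $\cP$. Let $\cR$ be the operad on the disjoint union of the two sets of colours in which $\cR(e_1,\dots,e_n;e)$ consists of the multilinear natural transformations $H_{e_1}\times\dots\times H_{e_n}\to H_e$. These form a set, since the functors are corepresentable. Lemma~\ref{lem:multilinear} provides morphisms $f$ and $g$ satisfying Definition~\ref{def:linear}(i).

Evaluation at $c$ on $\Mod(j^*\cO)$ is corepresented by a finitely generated projective object, and equivalences preserve such objects. By Proposition~\ref{prop:log}, we have $H_c\cong\mathrm{Hom}(M_c,U-)$ for a finitely generated projective $j^*\cP$-module $M_c$. So $H_c$ is a retract of a finite sum of functors $H_d$, and $g$ is a Morita equivalence. By symmetry, so is $f$. Finally, the functor $\iota\colon\alg(\cP)\to\alg(\cR)$, $B\mapsto(H_e(B))_e$, satisfies $g^*\iota=\id$ and $f^*\iota=\Phi$.
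\end{proof}

A variety of linear algebras over a field $k$ of characteristic zero is the category of algebras over a $k$-linear operad $\cP$. Regarding $\cP$ as a $\Q$-linear operad does not change its algebras.

\begin{coro}\label{cor:plotkin}
Let $\cP$ be a one-coloured $k$-linear operad with $\cP(1)=k$. Every self-equivalence of $\alg(\cP)$, and every self-equivalence of its subcategory of finitely generated free algebras, is induced up to isomorphism by a $\Q$-linear automorphism of $\cP$. This automorphism is unique up to the rescalings that multiply $\cP(n)$ by $\lambda^{n-1}$, with $\lambda\in k^\times$.
\end{coro}
\begin{proof}
A self-equivalence of the finitely generated free algebras extends to $\alg(\cP)$, which is their free completion under sifted colimits. A self-equivalence of $k$-vector spaces is the twist by an automorphism of $k$. By Proposition~\ref{prop:log}, a self-equivalence of $\alg(\cP)$ therefore commutes, up to isomorphism, with the forgetful functor to $\Q$-vector spaces. By Lemma~\ref{lem:multilinear} it comes from an automorphism of $\cP$, and the isomorphism is unique up to an element of $\cP(1)^\times$.
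\end{proof}

\subsection{A counterexample in positive characteristic}
Definition~\ref{def:linear} makes sense over any commutative ring.

\begin{propo}\label{prop:counter}
For every prime $p$ there are two-coloured $\F_p$-linear operads $\cO$ and $\cP$ with isomorphic categories of algebras that are not connected by a zigzag of Morita equivalences.
\end{propo}
\begin{proof}
An algebra over either operad consists of vector spaces $V$ and $W$, two elements $v_1,v_2\in V$, a symmetric $p$-linear map $\mu\colon V^p\to W$ and a linear map $d\colon V\to W$. For $\cO$ we require $dv_i=0$, and for $\cP$ we require $dv_i=\mu(v_i,\dots,v_i)$. The map $v\mapsto\mu(v,\dots,v)$ is $\F_p$-linear, and adding it to $d$ is an isomorphism $\alg(\cO)\cong\alg(\cP)$.

In both cases the initial algebra has $V_0=\F_pv_1\oplus\F_pv_2$ and $W_0=\Sym^pV_0$. Apart from scalars, the unary operations are the maps $v\mapsto a\,dv+\mu(u,v)$, with $a\in\F_p$ and $u\in\Sym^{p-1}V_0$. For $\cO$, the nonzero operation $d$ acts trivially on the initial algebra. For $\cP$, the operation $(a,u)$ acts trivially only if $u=-av_1^{p-1}=-av_2^{p-1}$, which forces $a=0$ and $u=0$. So the initial algebra is a faithful module over $j^*\cP$, but not over $j^*\cO$.

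This property is invariant under Morita equivalences. Indeed, they identify the nullary operations, and an additive functor that is faithful on a set of objects is faithful on the retracts of their finite sums.
\end{proof}

\section{Analytic functors and free algebras}\label{sect:analytic}

From now on we use $\infty$-categories, following \cite{Lur17}. Fix a prime $p$ and a height $h\ge0$, and let $\Sph$ be the $\infty$-category of $\Tel(h)$-local spectra, where $\Tel(0)=H\Q$. In this section a \emph{stable category} means a presentable $\infty$-category that is a module over $\Sph$. Only the case $h=0$, that of presentable rational stable $\infty$-categories, is needed in later sections.

\subsection{Homogeneous functors}
Let $\cE$ and $\cA$ be stable categories. We write $\Fun^{\mathrm L}$ and $\Fun_\Sigma$ for the functors that preserve all colimits and sifted colimits, respectively, and $\Nat$ for spectra of natural transformations. Let $\Sym_n(\cE,\cA)$ be the $\infty$-category of symmetric functors $\cE^n\to\cA$ that preserve colimits in each variable, with $\Sym_0(\cE,\cA)=\cA$. There is a colimit-preserving functor
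\[
\Theta\colon\prod_{n\ge0}\Sym_n(\cE,\cA)\longrightarrow\Fun_\Sigma(\cE,\cA),\qquad
\Theta(g)(X)=\bigoplus_{n\ge0}g_n(X,\dots,X)_{h\Sigma_n}.
\]
A functor in the image of $\Theta$ is called \emph{analytic}, and a functor in the image of the $n$th factor is called \emph{$n$-homogeneous}. The diagonal of any functor $\cE^n\to\cA$ that preserves colimits in each variable is $n$-homogeneous, as one sees by inducing up to $\Sigma_n$.

The cross effect $\cro_mG(X_1,\dots,X_m)$ is the summand of $G(X_1\oplus\dots\oplus X_m)$ that is reduced in each variable. If $G$ is $n$-homogeneous with coefficient $g_n$, then $\cro_nG\simeq g_n$ and $\cro_mG=0$ for $m>n$. The direct sum is adjoint to the diagonal on both sides, so for $m\ge 1$ and $e$ in $\Sym_m(\cE,\cA)$ we have
\begin{equation}\label{eq:cross}
\Nat(\Theta e,G)\simeq\Nat(e,\cro_mG)^{h\Sigma_m}.
\end{equation}
In particular, $\Theta$ is fully faithful on each factor; compare \cite[\S 6.1.4]{Lur17}.

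We will show that $\Theta$ is an equivalence. For endofunctors of $\Sph$ this is known from work of Heuts and Lurie (see \cite{Heu21} and the survey \cite{Heu20}), to whom we owe the idea of deducing it from two theorems of Kuhn. We include a proof because we need arbitrary $\cE$ and $\cA$. For $h\geq 1$, the two theorems are as follows.
\begin{itemize}
\item[(K1)] Homotopy orbits and homotopy fixed points of finite groups agree in $\Sph$ \cite{Kuh04}, and hence in every module over it \cite[\S 5]{CSY21}. In particular, homotopy orbits commute with limits.
\item[(K2)] There is a natural map $\bigoplus_{n\geq 0}(Z^{\otimes n})_{h\Sigma_n}\to\Sigma^\infty_+\Omega^\infty Z$ in $\Sph$. There is an integer $d$ such that this map is an equivalence whenever the spectrum $Z$ is $d$-connected and $\Tel(i)$-acyclic for $0<i<h$ \cite[\S 2.3, \S 2.5]{Kuh06}.
\end{itemize}

Let $\rho_n$ be the reduced real permutation representation of $\Sigma_n$.

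\begin{lemma}\label{lem:tower}
For $n\ge2$, let $Y_n$ be an object of $\cA$ with a $\Sigma_n$-action. Then
\[
\lim_k\ \bigoplus_{n\ge2}(S^{-k\rho_n}\otimes Y_n)_{h\Sigma_n}=0,
\]
where the transition maps are induced by the inclusions $S^0\to S^{\rho_n}$.
\end{lemma}
\begin{proof}
For $h=0$ the transition maps are null, since $\Q[\Sigma_n]$ is semisimple and $\rho_n\neq0$. Let $h\ge1$. By transfer, the tower is a retract of the tower in which $\Sigma_n$ is replaced by a Sylow $p$-subgroup $P_n$.

If $n$ is not a power of $p$, then $P_n$ is not transitive, so it fixes a nonzero vector of $\rho_n$. These summands form a tower with null transition maps. If $n$ is a power of $p$, then $P_n=P_{n/p}\wr C_p$, and $\rho_n=\rho_p\oplus W_n$ with $P_n$ acting on $\rho_p$ through $C_p$. These summands form the diagonal of the double tower
\[
(S^{-j\rho_p}\otimes Y'_k)_{hC_p},\qquad Y'_k=\bigoplus_{n=p,p^2,\dots}(S^{-kW_n}\otimes Y_n)_{h(P_{n/p})^p}.
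\]
Its limit over $j$ vanishes by (K1), because $S^0\to S^{\rho_p}$ is nonequivariantly null.
\end{proof}

\begin{lemma}\label{lem:ff}
The functor $\Theta$ is fully faithful.
\end{lemma}
\begin{proof}
It remains to show that $\Nat(\Theta e,G)=0$ when $e\in\Sym_m(\cE,\cA)$ and $G$ is a sum of $n$-homogeneous functors with $n\ne m$. For $m=0$ this holds because $G(0)=0$. For $m\ge1$ it suffices, by \eqref{eq:cross}, to show that $\Nat(e,\cro_mG)=0$.

The functor $\cro_mG$ is a sum of terms that are $n_i$-homogeneous in the $i$th variable, where all $n_i\ge1$ and $\sum n_i>m$. Group these terms by the first $i$ with $n_i\ge2$, and let $N$ be one of the $m$ resulting summands. We display only its $i$th variable. For a finite spectrum $u$, the spectrum
\[
\Nat(e,N(u\otimes-))\simeq\Nat(e(u^\vee\otimes-),N)
\]
is an exact functor of $u$. So the tower $\Nat(e,\Sigma^kN\Omega^k)$ of assembly maps is constant, and $\Nat(e,N)\simeq\Nat(e,\lim_k\Sigma^kN\Omega^k)$. This limit vanishes objectwise by Lemma~\ref{lem:tower}.
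\end{proof}

\subsection{Functors that preserve sifted colimits}
In this subsection $M$ ranges over the $\infty$-category of finite sums of copies of the sphere spectrum.

\begin{lemma}\label{lem:split}
There is a connective spectrum $Z$, which is $\Tel(h)$-locally equivalent to $S^1$, and an equivalence in $\Sph$, natural in $M$,
\[
\Sigma^\infty_+\Omega^\infty(M^\vee\otimes Z)\simeq\bigoplus_{n\ge0}\bigl((M^\vee\otimes Z)^{\otimes n}\bigr)_{h\Sigma_n}.
\]
\end{lemma}
\begin{proof}
For $h=0$ take $Z=S^1$ and argue as for the Hodge decomposition of Hochschild homology (cf.\ \cite{Pir00}). The left-hand side has homology $\Lambda^n(\pi_0M^\vee\otimes\Q)$ in degree $n$. The degree two map of $Z$ lifts it to a functor with values in complexes of $\Q[t]$-modules, with $t$ acting by $2^n$ on the $n$th homology group. These complexes have torsion homology, so they split naturally as the sum of their $(t-2^n)$-primary parts. The $n$th part is concentrated in degree $n$. It is therefore determined by its homology, and so it is the $n$th summand on the right.

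For $h\ge1$ let $Z$ be the $d$-connected cover of the suspension of the fibre of the finite localization $S^0_{(p)}\to L^f_{h-1}S^0$. Spectra that are bounded above are $\Tel(i)$-acyclic for $i\ge1$. Hence $Z$ is $\Tel(i)$-acyclic for $0<i<h$ and $\Tel(h)$-equivalent to $S^1$. Now apply (K2) to $M^\vee\otimes Z$.
\end{proof}

\begin{propo}\label{prop:analytic}
The functor $\Theta$ is an equivalence.
\end{propo}
\begin{proof}
By Lemma~\ref{lem:ff}, analytic functors are closed under colimits. Let $G$ be in $\Fun_\Sigma(\cE,\cA)$. Connective spectra are freely generated under sifted colimits by the spectra $M$. So $W\mapsto G(W\otimes X)$ is left Kan extended from them, which gives an equivalence
\begin{equation}\label{eq:coend}
G(W\otimes X)\simeq\int^{M}\Sigma^\infty_+\Omega^\infty(M^\vee\otimes W)\otimes G(M\otimes X),
\end{equation}
natural in the connective spectrum $W$ and in $X$. For $n\geq 1$, take the $n$th cross effect in $W$ and multilinearize. This yields
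\[
\colim_k\,\Omega^{nk}\cro_nG(\Sigma^kX,\dots,\Sigma^kX)\simeq\int^M(M^\vee)^{\otimes n}\otimes G(M\otimes X).
\]
Call the right-hand side $G^{(n)}(X)$. The multilinearization of $\cro_nG$ is exact and preserves filtered colimits in each variable, so $G^{(n)}$ is $n$-homogeneous. For $n=0$ the coend is the constant functor $G(0)$. Taking $W=Z$ in \eqref{eq:coend} and using Lemma~\ref{lem:split}, we get
\[
G(\Sigma X)\simeq\bigoplus_{n\ge0}\bigl(Z^{\otimes n}\otimes G^{(n)}(X)\bigr)_{h\Sigma_n}.
\]
Thus $G\Sigma$ is a colimit of analytic functors. It is therefore analytic, and so is $G$.
\end{proof}

Every $G$ in $\Fun_\Sigma(\cE,\cA)$ thus splits functorially as $\bigoplus_nG_n$, where $G_n$ is $n$-homogeneous. We call $G_n$ the component of \emph{degree} $n$. It is an exact functor of $G$, and it is compatible with composition on either side with left adjoints between stable categories.

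\subsection{The universal property of the free algebra functor}

\begin{defi}
A \emph{presentation} of a presentable $\infty$-category $\cC$ is an adjunction $F:\cA\rightleftarrows\cC:U$, where $\cA$ is a stable category and $U$ is conservative and preserves sifted colimits. It is \emph{normalized} if the unit of the monad $T=UF$ identifies $\id_\cA$ with $T_1$.
\end{defi}

No condition is imposed on $T_0$. By the Barr--Beck--Lurie theorem, $\cC$ is the $\infty$-category of $T$-algebras. Let $F'\colon\cA\to\cC'$ be any left adjoint to a presentable $\infty$-category, with right adjoint $U'$. A lift of $U'$ to $\cC$ is an action of $T$ on $U'$, and the monad $U'F'$ is the endomorphism object of $U'$ \cite[\S 4.7.3]{Lur17}. Any such lift is accessible and preserves limits. Passing to left adjoints, we obtain an equivalence of spaces
\begin{equation}\label{eq:monad}
\{\text{left adjoints }L\colon\cC\to\cC'\text{ with }LF\simeq F'\}\simeq\Map_{\Mnd(\cA)}(T,U'F').
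\end{equation}

\begin{lemma}\label{lem:degree}
Let $(F,U)$ be a presentation of $\cC$, and let $K\to K'$ be a map in $\Fun_\Sigma(\cE,\cC)$ such that $UK\to UK'$ is an equivalence in degrees $<n$. Then $\Psi K\to\Psi K'$ is an equivalence in degrees $<n$ for every $\Psi$ in $\Fun_\Sigma(\cC,\cA)$.
\end{lemma}
\begin{proof}
By the bar resolution, $\Psi K$ is the geometric realization of the functors $(\Psi FT^q)\circ UK$, naturally in $K$. So it suffices to show that composition with any $H$ in $\Fun_\Sigma(\cA,\cA)$ preserves maps that are equivalences in degrees $<n$. Write $H=\Theta(k)$ by Proposition~\ref{prop:analytic}. The functor $k_r(G_{n_1},\dots,G_{n_r})$ is homogeneous of degree $n_1+\dots+n_r$. Hence, naturally in $G$,
\[
(HG)_m\simeq\bigoplus_{r\ge0}\Bigl(\bigoplus_{n_1+\dots+n_r=m}k_r(G_{n_1},\dots,G_{n_r})\Bigr)_{h\Sigma_r},
\]
and this involves only $G_0,\dots,G_m$.
\end{proof}

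\begin{theo}\label{thm:key}
Let $F:\cA\rightleftarrows\cC:U$ be a normalized presentation. For every stable category $\cE$, composition with $F$ is an equivalence
\[
\Fun^{\mathrm L}(\cE,\cA)\longrightarrow\Fun^{\mathrm L}(\cE,\cC).
\]
\end{theo}
\begin{proof}
For $f$ and $g$ in $\Fun^{\mathrm L}(\cE,\cA)$, Proposition~\ref{prop:analytic} gives
\[
\Map(Ff,Fg)\simeq\Map(f,Tg)\simeq\Map(f,T_1g)\simeq\Map(f,g).
\]
So the functor is fully faithful.

Let $L\colon\cE\to\cC$ be a left adjoint. Then $UL$ preserves sifted colimits, and $f=(UL)_1$ is a left adjoint. The inclusion $f\to UL$ is adjoint to a map $\alpha\colon Ff\to L$. Let $Q$ be the cofibre of $U\alpha$. Since $U$ is conservative, it is enough to prove that $Q_n=0$ for all $n$.

We have $Q_0=0$ because both $Ff$ and $L$ preserve initial objects, and $Q_1=0$ because the presentation is normalized. Let $n\ge2$ and assume that $Q_m=0$ for $m<n$. As $Ff$ and $L$ preserve coproducts, $\alpha_{X\oplus Y}$ is the composite
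\[
FfX\sqcup FfY\longrightarrow LX\sqcup FfY\longrightarrow LX\sqcup LY.
\]
Apply $U$, and let $Q'(X,Y)$ and $Q''(X,Y)$ be the cofibres of the two maps. We get a cofibre sequence
\begin{equation}\label{eq:cofibre}
Q'(X,Y)\longrightarrow Q(X\oplus Y)\longrightarrow Q''(X,Y)
\end{equation}
in $\Fun_\Sigma(\cE\times\cE,\cA)$. By Proposition~\ref{prop:analytic} for $\cE\times\cE$, each of these functors is a sum of terms that are $a$-homogeneous in $X$ and $b$-homogeneous in $Y$, and such a term has degree $a+b$.

For fixed $Y$, the functor $U(-\sqcup FfY)$ preserves sifted colimits. By Lemma~\ref{lem:degree}, only terms with $a\ge n$ occur in $Q'$. Hence $Q'_n$ depends only on $X$. In the same way, $Q''_n$ depends only on $Y$. Now take the component of degree $n$ in \eqref{eq:cofibre}, and then the summand that is reduced in both variables. The outer terms vanish, so $\cro_2Q_n=0$. Since $n\ge2$, it follows that $\cro_nQ_n=0$, and therefore $Q_n=0$.
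\end{proof}

\begin{coro}\label{cor:key}
Let $F\colon\cA\to\cC$ and $F'\colon\cA'\to\cC'$ be normalized presentations, with monads $T$ and $T'$.
\begin{itemize}
\item[{\rm (i)}] For every left adjoint $L\colon\cC\to\cC'$ there is an essentially unique left adjoint $\ell\colon\cA\to\cA'$ equipped with an equivalence $LF\simeq F'\ell$. If $L$ is an equivalence, so is $\ell$.
\item[{\rm (ii)}] The fibre of the map of spaces $L\mapsto\ell$ over a functor $\ell$ with right adjoint $r$ is $\Map_{\Mnd(\cA)}(T,rT'\ell)$.
\item[{\rm (iii)}] An object $X$ of $\cA$ is compact if and only if $FX$ is compact.
\end{itemize}
\end{coro}
\begin{proof}
The first assertion of (i) is Theorem~\ref{thm:key}. The second follows from uniqueness, applied to the two composites of $L$ with its inverse. Part (ii) is \eqref{eq:monad}. For (iii), $F$ preserves compact objects because $U$ preserves filtered colimits. Conversely, $\Map(X,-)$ is a retract of $\Map(X,T-)\simeq\Map(FX,F-)$.
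\end{proof}

Operads in $\Sph$ are the algebras for the composition product of symmetric sequences, and $\Theta$ is monoidal for this product. By Proposition~\ref{prop:analytic}, they are the same as the monads on $\Sph$ that preserve sifted colimits. Conjugating the monad of $\cP$ by an invertible object $V$ gives an operad $\cP^V$ with $\cP^V(n)=V\otimes\cP(n)\otimes(V^{-1})^{\otimes n}$.

\begin{coro}\label{cor:chromatic}
Let $\cO$ and $\cP$ be operads in $\Sph$ whose unit maps are equivalences in arity one. Their $\infty$-categories of algebras are equivalent if and only if $\cO\simeq\cP^V$ for some invertible $V$.
\end{coro}
\begin{proof}
The free algebra functors are normalized presentations, and the self-equivalences of $\Sph$ are the functors $V\otimes-$ with $V$ invertible. Apply Corollary~\ref{cor:key}(i). Conversely, conjugate monads have equivalent algebras.
\end{proof}

\section{Dg operads and monads}\label{sect:monads}

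From now on $h=0$, and $\cD$ denotes the derived $\infty$-category of $\Q$. Let $\dgOp$ be the category of dg operads, and let $\dgOp_C$ be its fibre over a set of colours $C$.

\subsection{The homotopy theory of algebras over a dg operad}
The algebras over any $\cO$ in $\dgOp_C$ carry a combinatorial model structure whose weak equivalences and fibrations are the quasi-isomorphisms and the surjections \cite{Hin97}, \cite{Hin15}. Its underlying $\infty$-category is $\Alg(\cO)$. The forgetful functor $\Alg(\cO)\to\cD^C$ is conservative and preserves limits and sifted colimits; see \cite[\S 7]{PS18} or \cite[Appendix A]{HNP19}. So it defines a presentation, and $\Alg(\cO)$ is compactly generated. The monad is
\[
T_\cO(V)(c)=\bigoplus_{n\ge0}\Bigl(\bigoplus_{c_1,\dots,c_n}\cO(c_1,\dots,c_n;c)\otimes V(c_1)\otimes\dots\otimes V(c_n)\Bigr)_{\Sigma_n}.
\]
These facts also apply to $\dgOp_C$ itself, which is the category of algebras over a coloured operad.

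Let $\cA_\cO$ be the derived $\infty$-category of modules over the dg category $j^*\cO$ of unary operations. It is a stable category, with compact generators $\cO(c;-)$.

\begin{lemma}\label{lem:normalized}
The restriction functor $\Alg(\cO)\to\cA_\cO$ defines a normalized presentation.
\end{lemma}
\begin{proof}
Let $i_!:\cD^C\rightleftarrows\cA_\cO:i^*$ be the free-forgetful adjunction. The functor $i^*$ is conservative and preserves limits and colimits, so restriction defines a presentation. Let $T$ be its monad. Applying $i^*(-)i_!$ to the unit of $T$ gives the map $T_{j^*\cO}\to T_\cO$, which is the inclusion of the component of degree one. Hence $\id\to T_1$ is an equivalence on the image of $i_!$. This image generates $\cA_\cO$ under colimits, and both functors preserve colimits.
\end{proof}

\subsection{Operads with a fixed set of colours}
Let $\Mnd_\Sigma(\cD^C)$ be the $\infty$-category of monads on $\cD^C$ that preserve sifted colimits, and let $\qi$ denote the class of quasi-isomorphisms.

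\begin{propo}\label{prop:fixed}
The assignment $\cO\mapsto T_\cO$ induces an equivalence
\[
\dgOp_C[\qi^{-1}]\simeq\Mnd_\Sigma(\cD^C).
\]
\end{propo}
\begin{proof}
Let $\Coll_C$ be the category of $C$-coloured symmetric collections of complexes. Over $\Q$, the composition product $\circ$ and its action on $C$-indexed families of complexes preserve quasi-isomorphisms in each variable. They therefore descend to the localizations and give a monoidal functor
\[
\Coll_C[\qi^{-1}]\simeq\prod_n\Sym_n(\cD^C,\cD^C)\longrightarrow\Fun_\Sigma(\cD^C,\cD^C).
\]
This functor is $\Theta$, so it is an equivalence by Proposition~\ref{prop:analytic}.

It remains to compare $\dgOp_C[\qi^{-1}]$ with the $\infty$-category of associative algebras in $\Coll_C[\qi^{-1}]$. The two forgetful functors to $\Coll_C[\qi^{-1}]$ are conservative and preserve sifted colimits. For the first this was recalled above, and for the second it holds because $\circ$ preserves sifted colimits. On both sides, the free object on a collection $M$ is the colimit of the sequence
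\[
M^{(0)}=I,\qquad M^{(k+1)}=I\oplus(M\circ M^{(k)}),
\]
where $I$ is the unit. Indeed, this formula holds in any cocomplete monoidal $\infty$-category whose product preserves sequential colimits in both variables and finite coproducts in the first \cite[Appendix B]{BCN21}. The formula is compatible with localization, so the comparison functor preserves free objects. It is then an equivalence by \cite[Corollary 4.7.3.16]{Lur17}. The same corollary identifies $\Alg(\cO)$, naturally in $\cO$, with the algebras over the resulting monad.
\end{proof}

\subsection{The category of all dg operads}
A function $\varphi\colon C\to C'$ induces an adjunction $\varphi_!:\cD^C\rightleftarrows\cD^{C'}:\varphi^*$. Let $\cM$ be the $\infty$-category of triples $(C,\cC,F)$, where $C$ is a set and $F\colon\cD^C\to\cC$ is a presentation. A morphism consists of a function $\varphi$, a left adjoint $L\colon\cC\to\cC'$ and an equivalence $LF\simeq F'\varphi_!$. Formally, $\cM$ is a full subcategory of $\Set\times_{\PrL}\Fun([1],\PrL)$.

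Restriction of algebras commutes strictly with the forgetful functors. Localizing and passing to left adjoints gives a functor $\dgOp\to\cM$ over $\Set$.

\begin{propo}\label{prop:marked}
The functor $\dgOp\to\cM$ is the localization at the quasi-isomorphisms that fix the colours. If $\cO$ is cofibrant in $\dgOp_C$, then every morphism in $\cM$ from the image of $\cO$ to the image of $\cP$ is homotopic to the image of a morphism $\cO\to\cP$.
\end{propo}
\begin{proof}
By \eqref{eq:monad}, the space of morphisms of $\cM$ over $\varphi$ is the space of monad maps $T\to\varphi^*T'\varphi_!$. Hence $\cM\to\Set$ is a cartesian fibration with fibres $\Mnd_\Sigma(\cD^C)$, and a morphism is cartesian precisely when this monad map is an equivalence.

The functor $\dgOp\to\Set$ is also a cartesian fibration, with
\[
(\varphi^*\cP)(c_1,\dots,c_n;c)=\cP(\varphi c_1,\dots,\varphi c_n;\varphi c).
\]
The functor $\varphi^*$ preserves quasi-isomorphisms, and $T_{\varphi^*\cP}\simeq\varphi^*T_\cP\varphi_!$ by the formula for $T_\cP$. So $\dgOp\to\cM$ preserves cartesian morphisms, and on each fibre it is the localization of Proposition~\ref{prop:fixed}. The first claim follows, since localizing a cartesian fibration at fibrewise classes preserved by pullback amounts to localizing each fibre \cite[Proposition 2.1.4]{Hin16}.

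A morphism over $\varphi$ is a morphism $\cO\to\varphi^*\cP$ in $\dgOp_C[\qi^{-1}]$. All operads are fibrant, which gives the second claim.
\end{proof}

\section{Morita weak equivalences of dg operads}\label{sect:main}

\subsection{A characterization of Morita weak equivalences}

\begin{defi}
A morphism $f\colon\cO\to\cP$ of dg operads is a \emph{Morita weak equivalence} if
\begin{itemize}
\item[{\rm (i)}] the maps $\cO(c_1,\dots,c_n;c)\to\cP(fc_1,\dots,fc_n;fc)$ are quasi-isomorphisms for all $n\ge0$;
\item[{\rm (ii)}] every module $\cP(d;-)$ lies in the thick subcategory of $\cA_\cP$ generated by the modules $\cP(fc;-)$.
\end{itemize}
\end{defi}

The next result is the dg counterpart of Theorem~\ref{thm:CG}.

\begin{propo}\label{prop:we}
A morphism $f\colon\cO\to\cP$ is a Morita weak equivalence if and only if $f_!\colon\Alg(\cO)\to\Alg(\cP)$ is an equivalence.
\end{propo}
\begin{proof}
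Let $\varphi\colon C\to C'$ be the function on colours. Condition (i) says that $T_\cO\to\varphi^*T_\cP\varphi_!$ is an equivalence. Condition (ii) says that the restriction $\cA_\cP\to\cD^C$ is conservative. This is because the compact objects of a compactly generated stable $\infty$-category form the thick closure of any set of compact generators \cite{Nee92}.

If both conditions hold, then $\Alg(\cP)\to\cD^C$ is monadic with monad $T_\cO$, so $f^*$ is an equivalence. Conversely, if $f_!$ is an equivalence, then the two monads on $\cD^C$ agree, which is (i). Moreover, $(j^*f)_!\colon\cA_\cO\to\cA_\cP$ is an equivalence by Lemma~\ref{lem:normalized} and Corollary~\ref{cor:key}(i). This implies (ii).
\end{proof}

\subsection{The Morita theorem}
Let $\cN\subset\PrL_\omega$ be the full subcategory of those $\cC$ that admit a jointly conservative set of functors to $\cD$ preserving limits and sifted colimits. By the adjoint functor theorem, these are the $\infty$-categories with a presentation by some $\cD^C$; any presentable $\infty$-category with such a presentation is compactly generated. By Proposition~\ref{prop:fixed}, they are exactly the $\infty$-categories $\Alg(\cO)$.

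If $(\varphi,L)$ is a morphism of $\cM$, then the right adjoint of $L$ covers $\varphi^*$, so it preserves filtered colimits. Hence there is a forgetful functor $\pi\colon\cM\to\cN$.

For $\cC$ in $\cN$, put $K(\cC)=\Map_{\PrL_\omega}(\cD,\cC)$. We call a map from a set $C$ to $K(\cC)$ \emph{generating} if the corresponding right adjoints $\cC\to\cD$ are jointly conservative.

\begin{lemma}\label{lem:generating}
For $\cC$ in $\cN$, the presentations $\cD^C\to\cC$ are the same as the generating maps $C\to K(\cC)$.
\end{lemma}
\begin{proof}
A left adjoint $\cD^C\to\cC$ is a $C$-indexed family of left adjoints $\cD\to\cC$, and a presentation gives a generating family in $K(\cC)$. For the converse we must show that the right adjoint of every $L$ in $K(\cC)$ preserves sifted colimits. Choose a normalized presentation $F:\cA\rightleftarrows\cC:U$, using Lemma~\ref{lem:normalized}. By Theorem~\ref{thm:key}, we have $L\simeq F(-\otimes X)$ for some $X$ in $\cA$, and $X$ is compact by Corollary~\ref{cor:key}(iii). The right adjoint of $L$ is the composite of $U$ with $\mathrm{Hom}(X,-)\colon\cA\to\cD$, and the latter preserves all colimits.
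\end{proof}

\begin{theo}\label{thm:morita}
Let $\cO$ and $\cP$ be cofibrant in $\dgOp_C$ and $\dgOp_{C'}$, and let $\Phi\colon\Alg(\cP)\to\Alg(\cO)$ be a functor that preserves limits and filtered colimits. Then there are morphisms of dg operads
\[
\cO\xrightarrow{\ f\ }\cR\xleftarrow{\ g\ }\cP
\]
such that $g$ is a Morita weak equivalence and $\Phi\simeq f^*(g^*)^{-1}$. The functor $\Phi$ is an equivalence if and only if $f$ is a Morita weak equivalence.
\end{theo}
\begin{proof}
The functor $\Phi$ has a left adjoint $L$, which preserves compact objects. Composing the presentation of $\Alg(\cO)$ with $L$ gives a map $C\to K(\Alg(\cP))$. Together with the presentation of $\Alg(\cP)$, it gives a generating map $C\sqcup C'\to K(\Alg(\cP))$. By Lemma~\ref{lem:generating} this is an object of $\cM$. It receives a morphism from the image of $\cO$ lying over $L$, and a morphism from the image of $\cP$ lying over the identity. By Proposition~\ref{prop:marked}, this object and these morphisms come from an operad $\cR$ and morphisms $f$ and $g$. The remaining assertions follow from Proposition~\ref{prop:we}.
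\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:we} shows that (iii) implies (ii), and (ii) clearly implies (i). Cofibrant resolutions are Morita weak equivalences, so (i) implies (iii) by Theorem~\ref{thm:morita}.
\end{proof}

We now prove Theorem~\ref{thm:B}.

\begin{theo}\label{thm:embedding}
The functor $\Alg\colon\dgOp\to\cN$ exhibits $\cN$ as the localization of $\dgOp$ at the Morita weak equivalences.
\end{theo}
\begin{proof}
Let $W$ be the class of morphisms of $\cM$ inverted by $\pi$. We first show that $\pi$ is the localization at $W$. Let $\Fun([n],\cM)^W$ be the subcategory of $\Fun([n],\cM)$ whose morphisms are objectwise in $W$. By \cite[Theorem 3.8]{MG19}, the localization is the $\infty$-category associated with the simplicial space whose $n$th term is the classifying space of $\Fun([n],\cM)^W$. So it suffices to show that each functor
\[
\Fun([n],\cM)^W\longrightarrow\Fun([n],\cN)^{\simeq}
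\]
is a weak homotopy equivalence. The target is an $\infty$-groupoid, so we only need to check that the fibres are weakly contractible.

By Lemma~\ref{lem:generating}, the fibre over $\cC_0\to\dots\to\cC_n$ is the $\infty$-category of diagrams of sets $C_0\to\dots\to C_n$ with an objectwise generating map to $K(\cC_0)\to\dots\to K(\cC_n)$. It is nonempty: choose generating maps $S_i\to K(\cC_i)$ and take the free diagram $C_i=S_0\sqcup\dots\sqcup S_i$. It has binary coproducts, given by disjoint unions. Hence it is weakly contractible.

By Proposition~\ref{prop:marked}, $\cM$ is the localization of $\dgOp$ at a class of Morita weak equivalences, and every morphism of $\cM$ is equivalent to the image of a morphism $f$ of dg operads. By Proposition~\ref{prop:we}, it lies in $W$ exactly when $f$ is a Morita weak equivalence. So the composite $\dgOp\to\cM\to\cN$ is the required localization.
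\end{proof}

\subsection{Operads with one colour}
For a finite-dimensional complex $V$, let $\End_V$ be its endomorphism operad. The aritywise tensor product $\End_V\otimes\cP$ is the dg version of the matrix operad of \cite{KM01}. It acts on $V\otimes B$ for every $\cP$-algebra $B$. When $V=\Q[m]$, it is an iterated operadic suspension or desuspension of $\cP$.

\begin{coro}\label{cor:matrix}
Let $\cO$ and $\cP$ be one-coloured dg operads with $\cP(1)\simeq\Q$.
\begin{itemize}
\item[{\rm (i)}] Every functor $\Alg(\cP)\to\Alg(\cO)$ that preserves limits and filtered colimits is given on underlying complexes by $B\mapsto V\otimes B$, for an essentially unique perfect complex $V$. The space of such functors over a given $V$ is the derived mapping space $\Map(\cO,\End_V\otimes\cP)$.
\item[{\rm (ii)}] If also $\cO(1)\simeq\Q$, then $\Alg(\cO)\simeq\Alg(\cP)$ if and only if $\cO$ is quasi-isomorphic to $\End_{\Q[m]}\otimes\cP$ for some integer $m$.
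\end{itemize}
\end{coro}
\begin{proof}
We have $\cA_\cP\simeq\cD$, so the first assertion follows from Theorem~\ref{thm:key} and Corollary~\ref{cor:key}(iii). The monad of the functor $B\mapsto V\otimes B$ is $V\otimes T_\cP(V^\vee\otimes-)$, and the action above identifies it with the monad of $\End_V\otimes\cP$. Now apply \eqref{eq:monad} and Proposition~\ref{prop:fixed}. In the situation of (ii), Corollary~\ref{cor:key}(i) shows that the functor is an equivalence exactly when $V$ is invertible and the map of monads is an equivalence.
\end{proof}

\begin{coro}\label{cor:aut}
Let $\cO$ be a one-coloured dg operad with $\cO(1)\simeq\Q$, and let $\Aut^h(\cO)$ be its space of homotopy automorphisms. There is a fibre sequence
\[
\Aut^h(\cO)\longrightarrow\Aut(\Alg(\cO))\longrightarrow\mathbb{Z}\times B\Q^\times,
\]
whose connecting map sends $\Q^\times$ to the rescalings of $\cO$. In particular, $\Aut(\Alg(\cO))$ is contractible for the commutative operad and the Lie operad, and it is the discrete group $\mathbb{Z}/2$ for the associative operad.
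\end{coro}
\begin{proof}
The space of invertible complexes is $\mathbb{Z}\times B\Q^\times$, so the fibre sequence follows from Corollary~\ref{cor:matrix}. The three operads named are concentrated in degree zero and have nonzero binary operations, so only the component $0\in\mathbb Z$ is reached. They have cofibrant resolutions in nonnegative homological degrees, so $\Aut^h(\cO)$ is the discrete group of strict automorphisms. For the first two operads this group consists of the rescalings. For the third it is $\Q^\times\times\mathbb{Z}/2$, since the product $a\,xy+b\,yx$ is associative only if $ab=0$. In all three cases $\Q^\times$ acts freely.
\end{proof}

\begin{rem}
Corollary~\ref{cor:aut} applies to the rational chains on the little discs operads. It reduces the self-equivalences of the $\infty$-category of rational $E_n$-algebras to the homotopy automorphisms of the operad of chains. In the nonunital case, Willwacher \cite{Wil15} describes the corresponding derivations by graph cohomology, and for $n=2$ by the Grothendieck--Teichm\"uller Lie algebra.
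\end{rem}

\begin{rem}
A dg operad over a field $k$ of characteristic zero has the same algebras as its underlying dg operad over $\Q$, so Theorems~\ref{thm:A} and~\ref{thm:B} apply to it. The Morita weak equivalences they provide are in general only $\Q$-linear. This cannot be avoided, since twisting by an automorphism of $k$ gives an equivalence of categories of algebras.
\end{rem}

\end{document}
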